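\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The maximum density of superball packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from above the density $\Delta_p(n)$ of the best packing of $\R^n$ by translates of an $\ell^p$ ball. Van der Corput and Schaake showed in 1936 that $\Delta_p(n)\leq (2+o(1))^{-n/p}$, and the later improvements of the base $2$ vanish as $p\to\infty$. Using a product weight, we prove that this base is not asymptotically optimal. It can be replaced by $2.744\,e^{-9/p}$, which exceeds $e$ for $p\geq 1000$. We also determine the asymptotic behaviour of the exponent when the centres lie on a grid which is not too fine.
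\end{abstract}

\maketitle

\section{Introduction}

Packings of the superball $B_p^n=\{x\in\R^n: |x_1|^p+\dots+|x_n|^p\leq 1\}$ are a classical subject in the geometry of numbers, where they govern the minima of sums of powers of linear forms. Let $\Delta_p(n)$ be the supremum of the densities of the packings of $\R^n$ by translates of $B_p^n$. We fix a real number $p\geq 2$, let the dimension grow, and study the quantity
\begin{equation}\label{defD}
D_p:=\limsup_{n\to\infty}\Delta_p(n)^{p/n}.
\end{equation}
Adapting the method of Blichfeldt \cite{Bl}, van der Corput and Schaake \cite{CS} proved in 1936 that
\begin{equation}\label{vdCS}
D_p\leq \tfrac12 \qquad (p\geq 2).
\end{equation}
In the other direction, Rush and Sloane \cite{RS} and then Elkies, Odlyzko and Rush \cite{EOR} built dense packings from error-correcting codes. Constructions of this kind give $D_p\gg 1/\log p$ for large $p$.

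For $p=2$, the bound \eqref{vdCS} was improved in the 1970s, notably by Kabatiansky and Levenshtein \cite{KL}. For $p>2$ it stood until the work of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. Let $A(n,\vartheta)$ be the largest size of a Euclidean spherical code of angle $\vartheta$ in $\R^n$. Their argument gives
\begin{equation}\label{codes}
D_p\leq \inf_{0<\vartheta<\pi/2}\ \sin^2(\vartheta/2)\,\limsup_{n\to\infty}A(n,\vartheta)^{p/n},
\end{equation}
and the estimate of \cite{KL} then shows that $D_p<1/2$ for every $p\geq 2$. The gain tends to zero as $p$ grows, and no progress on spherical codes can change this. Indeed, the covering bound $A(n,\vartheta)^{1/n}\geq 1/\sin\vartheta+o(1)$ shows that, for $p>2$, the right hand side of \eqref{codes} is at least
\begin{equation}\label{limit}
\inf_{0<c<1}\frac{(1-c^2)^{1-p/2}}{2(1+c)}\geq \frac12\inf_{0<c<1} \exp\Big(\frac{p-2}{2}c^2-c\Big)\geq\frac12\, e^{-1/(2p-4)}.
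\end{equation}
To our knowledge, it has therefore remained open whether the constant $1/2$ in \eqref{vdCS} is best possible as $p\to\infty$.

We show that it is not. Given a finite set $\cX$ of centres and a weight $\Psi(u)=\varphi(u_1)\cdots\varphi(u_n)$, put $R(y)=\sum_{x\in\cX}\Psi(x-y)$. We bound from above the quotient of
\begin{equation}\label{sums}
S_1=\int_{\R^n}\sum_{x,x'\in\cX}\|x-x'\|_p^p\,\frac{\Psi(x-y)\Psi(x'-y)}{R(y)}\,dy
\qquad\text{by}\qquad S_2=\int_{\R^n}R(y)\,dy .
\end{equation}
This quotient is the mean of $\|x-x'\|_p^p$ for two centres drawn independently near a random point $y$. It cannot be small unless the two centres often coincide. The scheme is not new: it is the probabilistic form of the arguments of Blichfeldt \cite{Bl} and of Elias and Bassalygo \cite{Ba}. Estimating the integrand for each $y$ separately leads to \eqref{vdCS}. That estimate is sharp only when, in each coordinate which contributes, the mass is balanced between the two edges of the weight. Such a balance cannot last while $y$ moves along a coordinate axis. We exploit this by bounding the integrand by an exact derivative.

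Throughout, $\gamma$ is Euler's constant. Our main result is the following.

\begin{theorem}\label{main}
For every real $p\geq 20$, we have
$$D_p\leq \kappa\, e^{9/p},\qquad\text{where}\quad \kappa=\frac{67}{210}\exp\Big(4-\gamma-\frac{\pi^2}{3}\Big)=0.3644\ldots$$
\end{theorem}

For all $p\geq 32$, this is smaller than the last expression in \eqref{limit}, and hence than any bound which can be derived from \eqref{codes}. In the usual exponential notation, the result reads as follows.

\begin{cor}\label{exponent}
Let $p\geq 20$ and let $n$ be large in terms of $p$. Then
$$\Delta_p(n)\leq 2^{-(1.456-13/p)\,n/p}.$$
If $p\geq 1000$, we have moreover $\Delta_p(n)\leq e^{-n/p}$.
\end{cor}

Applied to lattices, Theorem \ref{main} gives a bound for sums of powers of linear forms.

\begin{cor}\label{forms}
Fix $p\geq 20$. If $L_1,\dots,L_n$ are real linear forms in $n$ variables with determinant $\pm1$, then there is a nonzero $m\in\Z^n$ such that
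$$\sum_{i=1}^n|L_i(m)|^p\leq \big(\kappa e^{9/p}+o(1)\big)\frac{n}{ep\,\Gamma(1+1/p)^p}\qquad (n\to\infty).$$
\end{cor}

More can be said when the centres lie on a cubic grid, as they do in the constructions from codes. For $a>0$, let $\Delta_p(n;a)$ be the supremum of the densities of the packings of $(n/p)^{1/p}B_p^n$ with centres in $a\Z^n$.

\begin{theorem}\label{grid}
Let $0<\eps<1$ and let $p$ be large in terms of $\eps$. For every $a\geq p^{\eps-1}$, we have
$$\limsup_{n\to\infty}\Delta_p(n;a)^{p/n}\leq \frac{16}{\eps\log p}.$$
On the other hand, $\liminf_{n\to\infty}\Delta_p(n;a)^{p/n}\gg 1/\log p$ for $a=2(\log p)^{1/p}$.
\end{theorem}

The best packings in this class thus have density $\exp(-(\log\log p+O_\eps(1))\,n/p)$. The lower bound is of the classical type recalled above, and we include its short proof for completeness.

\begin{remark}
We do not determine the order of $D_p$ for unrestricted packings. Theorem \ref{grid} suggests that $D_p\asymp 1/\log p$, but we cannot prove that $D_p$ tends to zero.
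\end{remark}

Section 2 contains the two one-dimensional inequalities on which the bound for $S_1$ rests. Theorem \ref{main}, its corollaries and Theorem \ref{grid} are proved in Section 3.

\section{Some inequalities in one dimension}

We begin with an estimate for monotone paths in a quadrant. It is proved by calibration, a standard device of the calculus of variations.

\begin{lemma}\label{path}
Let $\sigma,\tau$ be positive $C^1$ functions on $[y_0,y_1]$ with $\sigma'\leq 0\leq \tau'$. Then
$$\int_{y_0}^{y_1}\frac{\sigma\tau}{\sigma^2+\tau^2}\sqrt{-\sigma'\tau'}\,dy\leq \frac{67}{420}\big(\sigma(y_0)+\tau(y_1)\big).$$
\end{lemma}

\begin{proof}
For $|u|\leq 1$, put
$$F(u)=u-\frac23u^3+\frac25u^5-\frac2{21}u^7,\qquad G(u)=F(u)-uF'(u),\qquad w(u)=\frac{1-u^2}{1+u^2}.$$
We claim that
\begin{equation}\label{calib}
F'\geq w\geq 0\qquad\text{and}\qquad F'^{\,2}-G^2\geq w^2 .
\end{equation}
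With $v=u^2$, we have
$$F'-w=\frac{2v^3(2-v)}{3(1+v)},\qquad F'+w=\frac{2(3-3v+2v^3-v^4)}{3(1+v)},\qquad G=\frac{4u^3}{105}(35-42v+15v^2).$$
This gives the first part of \eqref{calib}. In terms of $\xi=1-v\in[0,1]$, the second part reduces to
$$35^2\big((1+\xi)^2+\xi^3(1+\xi)(2-\xi)\big)\geq (32+32\xi+36\xi^2-30\xi^3)^2 .$$
Since $(1+\xi)(2-\xi)\geq 2\geq \frac45(1+\xi)+\frac{4}{25}\xi^3$, the left hand side is at least $35^2(1+\xi+\frac25\xi^3)^2$. The cubic on the right hand side is positive, and
$$35\big(1+\xi+\tfrac25\xi^3\big)-(32+32\xi+36\xi^2-30\xi^3)=1+(1-2\xi)^2(2+11\xi)>0 .$$
This proves \eqref{calib}.

Now define, for $\sigma,\tau\geq 0$ not both zero,
$$\Phi(\sigma,\tau)=\frac{\sigma+\tau}{4}F(u),\qquad u=\frac{\tau-\sigma}{\tau+\sigma}.$$
Then $4\Phi_\tau=F'(u)+G(u)$ and $-4\Phi_\sigma=F'(u)-G(u)$. By \eqref{calib}, both quantities are nonnegative and their product is at least $w(u)^2$. Moreover $w(u)=2\sigma\tau/(\sigma^2+\tau^2)$. The inequality between the arithmetic and geometric means yields
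$$\frac{d}{dy}\Phi(\sigma(y),\tau(y))=\Phi_\tau\tau'+(-\Phi_\sigma)(-\sigma')\geq \frac{\sigma\tau}{\sigma^2+\tau^2}\sqrt{-\sigma'\tau'}.$$
As $\Phi$ is non-increasing in $\sigma$ and non-decreasing in $\tau$, the integral of the lemma is at most
$$\Phi(0,\tau(y_1))-\Phi(\sigma(y_0),0)=\frac{F(1)}4\big(\sigma(y_0)+\tau(y_1)\big).$$
Finally, $F(1)=67/105$.
\end{proof}

We now choose the weight. For $u\in\R$, let
\begin{equation}\label{weight}
z(u)=e^{p(|u|-1)/2},\qquad \varphi(u)=\frac{1}{(1+z(u)^2)^2}.
\end{equation}
This is the indicator function of $[-1,1]$, with its edges smoothed at the scale $1/p$. The substitution $s=z(u)^2$ gives, for every nonnegative function $f$,
\begin{equation}\label{subst}
\int_0^\infty f\big(z(u)^2\big)\varphi(u)\,du=\frac1p\int_{e^{-p}}^\infty\frac{f(s)}{s(1+s)^2}\,ds .
\end{equation}
Extending the last integral to $(0,\infty)$, we obtain in particular
\begin{equation}\label{moments}
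\int_0^\infty z\varphi\,du\leq\frac{\pi}{2p},\qquad \int_0^\infty z^2\varphi\,du\leq\frac1p,\qquad \int_0^\infty (u-1)^2z^2\varphi\,du\leq\frac{\pi^2}{3p^3}.
\end{equation}

The next lemma is the main step. It assumes nothing about the spacing of the points.

\begin{lemma}\label{line}
Let $p\geq 20$ and $\theta=\frac{67}{210}\big(1+\frac6p\big)$. Let $x_1,\dots,x_N$ be real numbers, let $m_1,\dots,m_N$ be positive numbers with sum $M$, and put $P(y)=\sum_j m_j\varphi(x_j-y)$. Then
$$J:=\int_\R\sum_{j,k}m_jm_k|x_j-x_k|^p\,\frac{\varphi(x_j-y)\varphi(x_k-y)}{P(y)}\,dy\leq \frac{2^{p+1}\theta M}{p}.$$
\end{lemma}

\begin{proof}
We write $u_j=x_j-y$, $z_j=z(u_j)$ and $\varphi_j=\varphi(u_j)$, and we disregard the finitely many $y$ for which some $u_j$ vanishes. Let
$$A_\pm(y)=\sum_{\pm u_j>0}m_jz_j\varphi_j .$$
For $t\geq 0$ we have $t\leq 2e^{t/2-1}$. Hence $|u_j-u_k|^p\leq 2^pz_jz_k$ if $u_j$ and $u_k$ have opposite signs. If they have the same sign, then
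$$|u_j-u_k|^p\leq\max(|u_j|,|u_k|)^p\leq 2^pe^{-p/2}(z_j+z_k).$$
Using \eqref{moments}, we deduce that
\begin{equation}\label{reduc}
\frac{J}{2^{p+1}}\leq \int_\R\frac{A_+A_-}{P}\,dy+e^{-p/2}\int_\R(A_++A_-)\,dy\leq \int_\R\frac{A_+A_-}{P}\,dy+\frac{\pi e^{-p/2}M}{p}.
\end{equation}

We first replace $A_\pm$ by sums over sets of points which do not move with $y$. For $c\in\R$ and $c\leq y\leq c+1$, put
$$I_-(c)=(c-1,c),\qquad I_+(c)=(c+1,c+2),\qquad a_\pm(c,y)=\sum_{x_j\in I_\pm(c)}m_jz_j\varphi_j .$$
We have $0\leq a_\pm\leq A_\pm$, so that
\begin{equation}\label{split}
A_+A_-\leq a_+a_-+(A_+-a_+)A_-+A_+(A_--a_-).
\end{equation}
If $\pm u_j>0$, the set of $c$ with $x_j\in I_\pm(c)$ is the interval $(y-1,y)$ shifted by $u_j\mp1$. Therefore
$$\int_{y-1}^y\big(A_\pm(y)-a_\pm(c,y)\big)\,dc\leq E_\pm(y):=\sum_{\pm u_j>0}m_j\big||u_j|-1\big|z_j\varphi_j .$$
Let $P_\pm=\sum_{\pm u_j>0}m_j\varphi_j$. Since $(P_+P_-)^{1/2}\leq P/2$, the Cauchy--Schwarz inequality gives
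$$\frac{E_+A_-}{P}\leq\frac12\Big(\sum_{u_j>0}m_j(u_j-1)^2z_j^2\varphi_j\Big)^{1/2}\Big(\sum_{u_j<0}m_jz_j^2\varphi_j\Big)^{1/2}.$$
By a second application of this inequality and by \eqref{moments}, the integral over $y$ of the right hand side is at most $\pi M/(2\sqrt3\,p^2)$. The same bound holds for the integral of $A_+E_-/P$. We divide \eqref{split} by $P$, and integrate over $c\in[y-1,y]$ and then over $y$. This gives
\begin{equation}\label{blocks}
\int_\R\frac{A_+A_-}{P}\,dy\leq\int_\R K(c)\,dc+\frac{\pi M}{\sqrt3\,p^2},\qquad\text{where}\quad K(c)=\int_c^{c+1}\frac{a_+a_-}{P}\,dy .
\end{equation}

Fix $c$ and let $M_\pm(c)=\sum_{x_j\in I_\pm(c)}m_j$. We may assume that both masses are positive, since otherwise $K(c)=0$. Define positive functions on $[c,c+1]$ by
$$\sigma(y)^2=\sum_{x_j\in I_-(c)}m_j\varphi_j,\qquad \tau(y)^2=\sum_{x_j\in I_+(c)}m_j\varphi_j .$$
They satisfy $\sigma^2\leq M_-$, $\tau^2\leq M_+$ and $\sigma^2+\tau^2\leq P$. All the $u_j$ in the second sum are positive, whence
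$$\tau\tau'=p\sum_{x_j\in I_+(c)}\frac{m_jz_j^2}{(1+z_j^2)^3}>0 .$$
Here the exponent $2$ in \eqref{weight} is useful. Two applications of the Cauchy--Schwarz inequality give
$$a_+^2\leq \sum_{x_j\in I_+(c)}\frac{m_jz_j^2}{(1+z_j^2)^3}\sum_{x_j\in I_+(c)}m_j\varphi_j^{1/2}\leq\frac{\tau\tau'}{p}\,M_+^{1/2}\tau .$$
In the same way, $\sigma'<0$ and $a_-^2\leq -M_-^{1/2}\sigma^2\sigma'/p$. Lemma \ref{path} now shows that
\begin{align*}
K(c)&\leq\frac{(M_+M_-)^{1/4}}{p}\int_c^{c+1}\frac{\sigma\tau}{\sigma^2+\tau^2}\sqrt{-\sigma'\tau'}\,dy\\
&\leq\frac{67}{420p}(M_+M_-)^{1/4}\big(M_+^{1/2}+M_-^{1/2}\big)\leq\frac{67}{420p}\big(M_+(c)+M_-(c)\big).
\end{align*}
As $\int_\R M_\pm(c)\,dc=M$, it follows from \eqref{reduc} and \eqref{blocks} that
$$J\leq\frac{2^{p+1}M}{p}\Big(\frac{67}{210}+\frac{\pi}{\sqrt3\,p}+\pi e^{-p/2}\Big).$$
For $p\geq 20$, the last two terms add up to at most $1.82/p$, which is less than $\frac{67}{210}\cdot\frac6p$.
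\end{proof}

\section{Product weights and packings of superballs}

The volume of $B_p^n$ is $(2\Gamma(1+1/p))^n/\Gamma(1+n/p)$. By Stirling's formula, we have for any fixed $b>0$
\begin{equation}\label{volume}
\lim_{n\to\infty}\Big(\vol\big((bn/p)^{1/p}B_p^n\big)\Big)^{p/n}=2^pe\,b\,\Gamma(1+1/p)^p .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $\varphi$ be given by \eqref{weight}, and set
$$Z=\int_\R\varphi\,du,\qquad h=\log Z+\frac1Z\int_\R\varphi\log(1/\varphi)\,du .$$
Thus $h$ is the entropy of the probability density $\varphi/Z$. Fix $0<\eps<1$ and define $r$ by
$$r^p=(1+\eps)\frac{2\theta}{Z}\cdot\frac np .$$
Since densities are invariant under dilation, it suffices to consider a packing of $rB_p^n$. Let $\cX$ be the set of its centres in a cube of side $T$, which we may assume to be nonempty. Define $S_1$ and $S_2$ by \eqref{sums}, so that $S_2=|\cX|Z^n$.

We write $\|x-x'\|_p^p=\sum_i|x_i-x_i'|^p$ and treat each $i$ separately. Fix the coordinates $y_l$ with $l\neq i$, and apply Lemma \ref{line} in the variable $y_i$ to the points $x_i$ $(x\in\cX)$, with the masses $m_x=\prod_{l\neq i}\varphi(x_l-y_l)$. The integral of $\sum_x m_x$ over the remaining variables is $|\cX|Z^{n-1}$. Summing over $i$, we get
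$$S_1\leq\frac{2^{p+1}\theta n}{p}\,|\cX|Z^{n-1}=\frac{(2r)^p}{1+\eps}S_2 .$$
Distinct centres satisfy $\|x-x'\|_p\geq 2r$. Since all the weights are positive, we also have
$$S_1\geq(2r)^p(S_2-S_0),\qquad\text{where}\quad S_0=\int_{\R^n}\sum_{x\in\cX}\frac{\Psi(x-y)^2}{R(y)}\,dy .$$
The diagonal terms must therefore be substantial:
\begin{equation}\label{diag}
S_0\geq\frac{\eps}{1+\eps}S_2\geq\frac\eps2\,|\cX|Z^n .
\end{equation}

To bound $S_0$ from above, consider the set
$$\cT=\big\{u\in\R^n:\ \|u\|_\infty\leq n,\ \ \Psi(u)\leq Z^ne^{-n(h-\eps)}\big\}.$$
By the law of large numbers and the exponential decay of $\varphi$, the integral of $\Psi$ outside $\cT$ is at most $\eps Z^n/4$ as soon as $n\geq n_0(p,\eps)$. Since $\Psi(x-y)\leq R(y)$, the pairs $(x,y)$ with $x-y\notin\cT$ contribute at most $\eps|\cX|Z^n/4$ to $S_0$. For each $y$, the remaining terms add up to at most $Z^ne^{-n(h-\eps)}$, and they occur only if $y$ lies in a cube of side $T+2n$. Comparing with \eqref{diag}, we obtain
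$$|\cX|\leq\frac4\eps\,e^{-n(h-\eps)}(T+2n)^n .$$
Letting $T\to\infty$ gives $\Delta_p(n)\leq 4\eps^{-1}e^{-n(h-\eps)}\vol(rB_p^n)$. We now use \eqref{volume} and let $\eps\to0$. The outcome is
\begin{equation}\label{general}
D_p\leq e\,\theta\,\Gamma(1+1/p)^p\cdot\frac2Z\,2^pe^{-ph}.
\end{equation}

It remains to evaluate the constants. By \eqref{subst},
$$Z=\frac2p\Big(\log(1+e^p)-\frac1{1+e^{-p}}\Big),$$
so that $2(1-1/p)\leq Z\leq 2$. The function $\log(1+s)/(s(1+s)^2)$ is at most $1$, and its integral over $(0,\infty)$ is $\pi^2/6-1$. Hence \eqref{subst} also gives
$$h\geq\log Z+\frac2p\Big(\frac{\pi^2}6-1-e^{-p}\Big).$$
It follows that
$$\frac2Z\,2^pe^{-ph}\leq\Big(1-\frac1p\Big)^{-p-1}\exp\Big(2-\frac{\pi^2}3+2e^{-p}\Big)\leq\exp\Big(3-\frac{\pi^2}3+\frac2{p-1}+2e^{-p}\Big).$$
Taylor's formula for $\log\Gamma$ yields $\Gamma(1+1/p)^p\leq\exp(-\gamma+\pi^2/(12p))$, and we have $\theta\leq\frac{67}{210}e^{6/p}$. Inserting these bounds in \eqref{general}, we conclude that, for $p\geq 20$,
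$$D_p\leq\kappa\exp\Big(\frac6p+\frac{\pi^2}{12p}+\frac2{p-1}+2e^{-p}\Big)\leq\kappa e^{9/p}.$$

\subsection{Proof of Corollaries \ref{exponent} and \ref{forms}}
We have $\log(1/\kappa)>1.0094>1.456\log 2$ and $9<13\log 2$. Hence $\kappa e^{9/p}<2^{-1.456+13/p}$, and $\kappa e^{9/p}<1/e$ when $p\geq 1000$. This proves Corollary \ref{exponent}.

For Corollary \ref{forms}, let $\mu$ be the least $\ell^p$ norm of a nonzero point of the lattice
$$\{(L_1(m),\dots,L_n(m)):m\in\Z^n\}.$$
This lattice has covolume $1$ and packs the ball of radius $\mu/2$. Thus
$$\mu^n\,\frac{\Gamma(1+1/p)^n}{\Gamma(1+n/p)}\leq\Delta_p(n).$$
We raise this to the power $p/n$, and apply Theorem \ref{main} and Stirling's formula.

\subsection{Proof of Theorem \ref{grid}}
Here $r=(n/p)^{1/p}$. Since $e^{-\gamma}\leq\Gamma(1+1/p)^p\leq1$, the limit \eqref{volume} with $b=1$ lies between $2^p$ and $2^pe$.

For the upper bound, we argue as for the Hamming bound in coding theory. Let $L$ be the least positive integer such that $Y:=(aL/2)^p\geq 1/(2p)$. Then $(a(L-1)/2)^p<1/(2p)$, and in particular $L\leq 1+2/a\leq 3p^{1-\eps}$. Put
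$$\lambda=\min\Big(\frac1{4pY},\,p^{\eps/2-1}\Big),\qquad k=\lfloor\lambda n\rfloor .$$
Let $\cS$ be the set of the vectors in $\{0,1,\dots,L\}^n$ with exactly $k$ coordinates equal to $L$. For $s,s'\in\cS$ we have
$$\|as-as'\|_p^p\leq 2k(aL)^p+n\big(a(L-1)\big)^p<2^p\Big(\frac n{2p}+\frac n{2p}\Big)=(2r)^p .$$
As $x$ runs over the centres of the packing, the sets $x+a\cS$ are therefore disjoint subsets of $a\Z^n$. So there are at most $a^{-n}/|\cS|$ centres per unit volume. For large $n$,
$$|\cS|=\binom nkL^{n-k}\geq L^n\Big(\frac n{kL}\Big)^k,$$
and we deduce that
$$\limsup_{n\to\infty}\Delta_p(n;a)^{p/n}\leq\frac eY(\lambda L)^{p\lambda}\leq\frac eY\exp\Big(-\frac\eps4\,p\lambda\log p\Big).$$
In the last step we used $\lambda L\leq 3p^{-\eps/2}\leq p^{-\eps/4}$. If $p\lambda=1/(4Y)$, the right hand side is at most $16/(\eps\log p)$, because $te^{-\beta t}\leq 1/(e\beta)$ for all $t,\beta>0$. Otherwise $p\lambda=p^{\eps/2}$, and the right hand side is at most $2ep\exp(-\frac\eps4p^{\eps/2}\log p)$, which is smaller still for large $p$.

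For the lower bound, we use the Gilbert--Varshamov argument. Let $a=2(\log p)^{1/p}$, and put now $\lambda=1/(p\log p)$. The number of $m\in\Z^n$ with $\|m\|_1<\lambda n$ is at most
$$\sum_{m\in\Z^n}\lambda^{\|m\|_1-\lambda n}=\lambda^{-\lambda n}\Big(\frac{1+\lambda}{1-\lambda}\Big)^n=e^{O(n/p)}.$$
A maximal subset of $\Z^n$ with mutual $\ell^1$ distances at least $\lambda n$ therefore has density at least $e^{-O(n/p)}$. If $m$ is the difference of two of its distinct points, then
$$\|am\|_p^p\geq a^p\|m\|_1\geq a^p\lambda n=(2r)^p .$$
Its dilate by $a$ is thus the set of centres of a packing of $rB_p^n$. By \eqref{volume},
$$\liminf_{n\to\infty}\Delta_p(n;a)^{p/n}\gg\frac{2^p}{a^p}=\frac1{\log p}.$$

\end{document}
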